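\documentclass{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ac}{\mathcal{A}_{\mathrm{clamp}}}

\begin{document}

\title{The number of stable clamped elasticae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler's elastica, clamped boundary condition, stability, fold.}
\subjclass[2020]{49Q10, 53A04, and 74K10.}

\begin{abstract}
We prove that Euler's clamped elastica problem in the plane has at most three stable solutions of any given total turning. The only exception is the closed figure-eight, whose base point can slide. The bound is attained on an open set of boundary data. We also characterize stability by one explicit inequality in the range where it depends on the position of the endpoints along the elastica.
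\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how many stable shapes a planar elastic wire can have when both of its ends are clamped.

The \emph{bending energy} of a planar curve $\gamma$ with signed curvature $k$ is
\[
\B[\gamma]:=\int_\gamma k^2\,ds,
\]
and its critical points among curves of fixed length are Euler's \emph{elasticae}. For $L>0$, points $P_0,P_1\in\R^2$ with $|P_0-P_1|<L$, and unit vectors $V_0,V_1$, let $\Ac$ be the set of unit-speed curves $\gamma\in W^{2,2}(0,L;\R^2)$ with
\[
\gamma(0)=P_0,\quad \gamma(L)=P_1,\quad \gamma'(0)=V_0,\quad \gamma'(L)=V_1.
\]
An elastica is called \emph{stable} if it minimizes $\B$ in some $W^{2,2}$-neighborhood in $\Ac$.

For closed curves and for pinned ends, the problem of finding all stable solutions is solved. The classical results are due to Langer--Singer \cite{LS85} and Maddocks \cite{Mad84}. Miura--Yoshizawa extended them to the $p$-bending energy in a series of papers \cite{MY24,MY25a,MY25b}, the last of which settles the pinned problem for all exponents and dimensions. In both problems one can start from a list of all critical points with the given data. For general clamped data no such list is available, even in the classical planar case.

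Previous work on the clamped problem is mainly of two kinds. The first decides whether a \emph{given} arc is stable. Born \cite{Born} proved the stability of arcs without inflection points. Sachkov \cite{Sac08a,Sac08b} located the first conjugate point of an inflectional arc between two explicit lengths, and Sachkov--Levyakov \cite{SL10} treated arcs centered at a vertex or at an inflection point. The second kind concerns \emph{global} minimizers; see Sachkov--Sachkova \cite{SS14}, Miura \cite{Miu20}, and Miura--Wheeler \cite{MW25}. Neither tells us how many stable arcs can share the same boundary data. This number, and the data at which a wire snaps, were mapped out numerically by Cazzolli--Dal Corso \cite{CD19}, but we know of no proof of any upper bound.

To state our answer, note that $\Ac$ splits into countably many open and closed classes according to the \emph{total turning} $\int_\gamma k\,ds$, which the boundary data fix only modulo $2\pi$. Each class contains a minimizer, so the count has to be made within one class.

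\begin{theorem}\label{thm:count}
Fix clamped boundary data and a compatible total turning $2\delta$.
\begin{itemize}
\item[(i)] If $|2\delta|\geq2\pi$, then there is exactly one elastica, and it is stable.
\item[(ii)] If $|2\delta|<2\pi$, then there are at most three stable elasticae, unless $P_0=P_1$ and $\delta=0$.
\item[(iii)] For a nonempty open set of data there are exactly three stable elasticae.
\end{itemize}
\end{theorem}

Part (i) is an elementary convexity statement, included for completeness. The exception in (ii) is necessary, since a figure-eight elastica can be clamped at any of its points, which gives a circle of minimizers. For comparison, the small-deflection approximation of our problem minimizes a quadratic functional on a sphere. For finite-dimensional problems of that type, Mart\'inez \cite{Mar94} proved that there is at most one local minimizer which is not global.

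Our second result identifies the stable arcs. An inflectional (\emph{wavelike}) elastica of length one has curvature
\begin{equation}\label{eq:curvature}
k(s)=4\ell\sqrt m\,\cn\big(\tau+\ell(2s-1),m\big),\qquad m\in(0,1),\ \ell>0,\ \tau\in\R.
\end{equation}
Sachkov's theorem, recalled as Proposition~\ref{prop:Sachkov}, provides numbers $\ell_-(m)\leq\ell_+(m)$ such that the arc is stable for $\ell<\ell_-$ and unstable for $\ell>\ell_+$. They agree only at the figure-eight parameter $m_0\approx0.826$. In between, stability depends on $\tau$.

\begin{theorem}\label{thm:criterion}
Consider a wavelike elastica with $m\neq m_0$ and $\ell_-\leq\ell\leq\ell_+$, whose midpoint is neither a vertex nor an inflection point. It is stable if and only if $J>0$, where $J$ is the explicit function of $(m,\ell,\tau)$ in \eqref{eq:J}.
\end{theorem}

Up to a nonzero factor, $J$ is the Jacobian studied in \cite{Sac08b}. The new information is that its sign at the given arc is enough, with no search for earlier zeros, and that the borderline case $J=0$ is always unstable.

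Both theorems rest on a reduction to one variable. For a fixed chord, the arcs with $\ell_-\leq\ell\leq\ell_+$ form two curves, one for $m<m_0$ and one for $m>m_0$. We show that the absolute total turning is unimodal along each of them, so that each carries at most one stable arc with given data. The third stable arc is the one with $\ell<\ell_-$, or is not wavelike. The main step is to prove that every critical point of the turning along these curves is a nondegenerate maximum (Proposition~\ref{prop:fold}). This is a statement about the third variation of $\B$. Our proof of it is specific to the quadratic energy in the plane, and we make no claim about $p$-elasticae or space curves.

Section~\ref{sect:pre} collects known facts, and Section~\ref{sect:reduction} carries out the reduction. The main step is proved in Section~\ref{sect:fold}, and Theorems~\ref{thm:count} and \ref{thm:criterion} are deduced in Section~\ref{sect:count}.

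\section{Preliminary}\label{sect:pre}

\subsection{The data map}

We identify $\R^2$ with $\C$ and write $\gamma'=e^{i\theta}$. After a similarity we may assume $L=1$ and $\theta(0)+\theta(1)=0$. The class of total turning $2\delta$ becomes
\[
\Big\{\theta\in H^1(0,1)\ \Big|\ \theta(1)=-\theta(0)=\delta,\ \int_0^1e^{i\theta}ds=P\Big\},\qquad |P|<1.
\]
The constraints are regular, since $\theta$ is not constant. Elasticae are the solutions of $\theta''=\im(Fe^{-i\theta})$ with a multiplier $F\in\C$. If $F=|F|e^{i\vartheta}\neq0$, then
\begin{equation}\label{eq:first-integral}
k^2=2|F|\big(n+\cos(\theta-\vartheta)\big)
\end{equation}
for a constant $n>-1$. The elastica is wavelike if $F\neq0$ and $n<1$. Otherwise $k$ never vanishes.

Let $\M$ be the set of all non-straight elasticae, normalized as above. The coordinates $(k(\frac12),Fe^{-i\theta(1/2)})$ identify $\M$ with the complement of a line in $\R^3$. The \emph{data map}
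\[
\D:\M\to\R\times\C,\qquad \theta\mapsto(\delta,P),
\]
is real analytic. An elastica is \emph{nondegenerate} if its second variation has trivial kernel, or equivalently if $d\D$ is invertible. It is \emph{strictly stable} if the second variation is positive definite. For nondegenerate elasticae, stability and strict stability are equivalent, and the Morse index is locally constant.

By \emph{shrinking} an elastica we mean passing to a concentric subarc and normalizing again. This multiplies the two coordinates by $t$ and $t^2$, where $t\in(0,1]$.

\begin{lemma}\label{lem:general}
\begin{itemize}
\item[(i)] The sign of $\det d\D$ is the same at all strictly stable elasticae.
\item[(ii)] Let $\theta$ be stable and isolated in its fiber of $\D$. Then, for all data sufficiently close to $\D(\theta)$, there is a stable elastica with these data in any prescribed neighborhood of $\theta$.
\end{itemize}
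\end{lemma}

\begin{proof}
Shrinking preserves strict stability, and any compact path in $\M$ can be shrunk to a path of strictly stable elasticae. Hence the strictly stable elasticae form a connected set, which gives (i).

In (ii), $\theta$ is the unique minimizer with its data in a small closed $H^1$-ball. For nearby data, minimize $\B$ in the same ball. Since the constraints are regular, these minimizers converge weakly to $\theta$ as the data converge, and their energies converge as well. Thus they converge strongly, and eventually lie in the interior of the ball.
\end{proof}

\subsection{Wavelike elasticae}

Let $K=K(m)$ and $E=E(m)$ be the complete elliptic integrals. The parameter $m_0$ is defined by $K=2E$. The function
\[
G:=E-(1-m)K=m\int_0^K\cn^2u\,du
\]
satisfies $dG/dm=K/2$. We use the standard values $m_0=0.826\ldots$, $K(m_0)=2.32\ldots$, $K(0.9)=2.578\ldots$, and $E(0.9)=1.104\ldots$. They give
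\begin{equation}\label{eq:values}
G(m_0)>\tfrac34,\qquad G(0.9)>0.84>2\big(K(0.9)-2E(0.9)\big).
\end{equation}

A wavelike elastica has the form
\[
\theta(s)=\vartheta+2\psi\big(\tau+\ell(2s-1)\big),\qquad \psi:=\arcsin(\sqrt m\sn),
\]
with $n=2m-1$, $|F|=4\ell^2$, and $\tau$ defined modulo $4K$. Its curvature is \eqref{eq:curvature}, and $(m,\ell,\tau)$ are analytic coordinates on the wavelike part of $\M$. The midpoint is a vertex if $\sn\tau=0$, and an inflection point if $\cn\tau=0$. For $\cn\ell\neq0$ we put
\begin{equation}\label{eq:hg}
h:=\frac{\sn\ell\dn\ell}{\cn\ell},\qquad g:=\int_0^\ell(2\dn^2u-1)\,du-h.
\end{equation}
The function $f:=-g\cn\ell$ extends analytically to all $\ell$.

\begin{lemma}\label{lem:addition}
Let $D:=1-m\sn^2\tau\sn^2\ell$. Then $|\delta|,|\vartheta|<\pi$ and
\begin{gather}
\sqrt D\,e^{i\delta/2}=\dn\ell+i\sqrt m\sn\ell\cn\tau,\qquad
\sqrt D\,e^{-i\vartheta/2}=\dn\tau+i\sqrt m\sn\tau\cn\ell,\label{eq:angles}\\
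\ell P=h+ge^{i\vartheta},\qquad \cos\delta=2\dn^2\ell-1+h^2(1-\cos\vartheta),\label{eq:data}\\
\ell D\im P=2\sqrt m\sn\tau\dn\tau\,f.\label{eq:ImP}
\end{gather}
\end{lemma}

\begin{proof}
We have $\delta=\psi(\tau+\ell)-\psi(\tau-\ell)$ and $-\vartheta=\psi(\tau+\ell)+\psi(\tau-\ell)$. Jacobi's addition formulas give
\[
De^{i\psi(\tau\pm\ell)}=(\dn\tau+i\sqrt m\sn\tau\cn\ell)(\dn\ell\pm i\sqrt m\sn\ell\cn\tau).
\]
Both factors have modulus $\sqrt D$, so \eqref{eq:angles} holds. It implies $\cos^2\frac\delta2=\dn^2\ell+h^2\sin^2\frac\vartheta2$. The addition formulas for $\cn$ and for $\int\dn^2$ give
\[
\ell Pe^{-i\vartheta}=\frac12\int_{\tau-\ell}^{\tau+\ell}\big(2\dn^2u-1+2i\sqrt m\sn u\dn u\big)du
=g+h-2h\sin^2\frac\vartheta2-ih\sin\vartheta.
\]
This proves \eqref{eq:data}, and \eqref{eq:ImP} follows.
\end{proof}

The first positive zero $\ell_1(m)$ of $f$ is the unique zero of $g$ in $(K,3K)$, and $f>0$ on $(0,\ell_1)$; see \cite{Sac08a}. Set
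\[
\ell_-:=\min\{2K,\ell_1\},\qquad \ell_+:=\max\{2K,\ell_1\}.
\]
We call an elastica \emph{short} if it is not wavelike, or if it is wavelike with $\ell<\ell_-$. The following is the main result of \cite{Sac08b}, stated in terms of the second variation instead of conjugate points.

\begin{proposition}[Sachkov]\label{prop:Sachkov}
Short elasticae are strictly stable. Wavelike elasticae with $\ell>\ell_+$ are unstable.
\end{proposition}

\subsection{Short elasticae}

We call the data \emph{generic} if $0<|\delta|<\pi$ and $\im P\neq0$. The next result is due to Sachkov--Sachkova \cite{SS14}. We give a proof in our notation.

\begin{proposition}\label{prop:short}
For generic data there is exactly one short elastica.
\end{proposition}

\begin{proof}
By symmetry it suffices to consider the convex set $\mathcal U$ of data with $0<\delta<\pi$, $\im P>0$, and $|P|<1$. Let $\mathcal N$ be the open set of short elasticae with data in $\mathcal U$.

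For a short elastica with $|\delta|<\pi$, we have $\delta=0$ exactly when $k(\frac12)=0$, and $\im P=0$ exactly when $k'(\frac12)=0$. In the wavelike case this follows from \eqref{eq:angles} and \eqref{eq:ImP}. Otherwise we regard $k$ as a function of $\theta$ and use
\[
\im P=\int_0^\delta\Big(\frac1{k(\theta)}-\frac1{k(-\theta)}\Big)\sin\theta\,d\theta,\qquad k(\theta)^2-k(-\theta)^2=4\im F\sin\theta.
\]
By shrinking, the short elasticae with $|\delta|<\pi$ and prescribed nonzero signs of $k(\frac12)$ and $k'(\frac12)$ form a connected set. By \eqref{eq:angles} and \eqref{eq:ImP}, $\mathcal N$ is one of these four sets.

Since $\D:\mathcal N\to\mathcal U$ is a local diffeomorphism, it remains to show that it is proper. Take a sequence in $\mathcal N$ whose data converge in $\mathcal U$. Note that $\int|k|\,ds\leq4\pi$ on $\mathcal N$. Suppose that $|F|\to\infty$. Then $\liminf n\geq1$, because $\ell<2K$ in the wavelike case. So \eqref{eq:first-integral} forces $\cos(\theta-\vartheta)\to-1$ in measure and $|P|\to1$, which is impossible. Thus $F$, and with it $k$, is bounded, and a subsequence converges in $\M$. The limit is short, because $\ell=\ell_-$ would imply $\delta=0$ or $\im P=0$.
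\end{proof}

\section{The reduction to one variable}\label{sect:reduction}

\subsection{Coordinates}

From now on we consider wavelike elasticae with $K<\ell<3K$. Put
\begin{equation}\label{eq:notation1}
\Delta:=1-n^2,\quad W:=h^2,\quad U:=W-n,\quad R:=\sqrt{U^2+\Delta},\quad w:=\frac W{R^2}.
\end{equation}
Since $R^2=1-2nW+W^2\geq2(1-n)W$, we have
\begin{equation}\label{eq:Dw}
\Delta w<1.
\end{equation}
Differentiating \eqref{eq:hg} gives $\partial_\ell h=2\dn^2\ell-1+W=R$ and $\partial_\ell g=-W$. Hence $(n,h)\in(-1,1)\times\R$ can replace $(m,\ell)$. With $R(t):=\sqrt{1-2nt^2+t^4}$ we have
\begin{equation}\label{eq:lg}
\ell=2K+\int_0^h\frac{dt}{R(t)},\qquad g=4E-2K-\int_0^h\frac{t^2dt}{R(t)},\qquad 2K=\int_\R\frac{dt}{R(t)}.
\end{equation}
The range $\ell_-\leq\ell\leq\ell_+$ is the union of
\[
\Omega_+:=\{h\geq0,\ g\geq0\}\subset\{m\leq m_0\}\quad\text{and}\quad\Omega_-:=\{h\leq0,\ g\leq0\}\subset\{m\geq m_0\}.
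\]
The derivatives with respect to $n$ at fixed $h$ are
\begin{equation}\label{eq:dn}
\Lambda:=2\Delta\,\partial_n\ell=g+n\ell+\frac{hU}R,\qquad -2\Delta\,\partial_ng=n\Lambda+\Delta\Big(\ell-\frac hR\Big).
\end{equation}
Indeed, at $h=0$ these are the usual formulas for $dK/dm$ and $dE/dm$, and in each identity both sides have the same $h$-derivative.

\begin{lemma}\label{lem:Lambda}
We have $\Lambda>0$. If $h<0$, then
\[
2G+|h|\Big(1-\frac UR\Big)\leq\Lambda\leq4G,
\]
and moreover $\Lambda\geq3G$ if $|h|\leq1$.
\end{lemma}

\begin{proof}
By \eqref{eq:lg} and \eqref{eq:dn},
\[
\Lambda=4G+2\Delta\int_0^h\frac{t^2dt}{R(t)^3},\qquad 2\Delta\int_0^\infty\frac{t^2dt}{R(t)^3}=2G.
\]
The substitution $t\mapsto1/t$ shows that $(0,1)$ and $(1,\infty)$ contribute equally to the last integral. Finally,
\[
2\Delta\int_{|h|}^\infty\frac{t^2dt}{R(t)^3}\geq2\Delta|h|\int_{|h|}^\infty\frac{t\,dt}{R(t)^3}=|h|\Big(1-\frac UR\Big).\qedhere
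\]
\end{proof}

We further define
\begin{equation}\label{eq:notation2}
A:=\frac h\ell,\quad \rho:=\frac g\ell,\quad a:=\frac AR,\quad b:=\frac a{1-a},\quad \eta:=\frac\Lambda{\ell(1-a)},\quad N:=\Delta+\eta^2.
\end{equation}
We have $a<1$, and hence $\eta>0$, whenever $h\leq0$ or $m\leq m_0$. Indeed, for $h>0$ and $m\leq m_0$ we have $h/R\leq(2-2n)^{-1/2}<\pi<\ell$. The first identity in \eqref{eq:dn} can be written as
\begin{equation}\label{eq:eta}
(1-a)\eta=\rho+n+aU,\quad\text{or}\quad(1-a)(\eta+U)=W+\rho.
\end{equation}
From \eqref{eq:lg}, \eqref{eq:dn}, and \eqref{eq:eta} we obtain
\begin{equation}\label{eq:differentials}
dA=(1-a)\Big(\frac{dh}\ell-A\eta\frac{dn}{2\Delta}\Big),\qquad d\rho=-(1-a)N\frac{dn}{2\Delta}-\frac{\eta+U}R\,dA.
\end{equation}

\begin{lemma}\label{lem:triangle}
The functions $(A,\rho)$ are analytic local coordinates near each point of $\Omega_\pm$. They map $\Omega_\pm$ bijectively onto the triangle $\{\pm A\geq0,\ \pm\rho\geq0,\ |A+\rho|<1\}$.
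\end{lemma}

\begin{proof}
We work in $\{h\geq0,\ m\leq m_0\}$ and in $\{h\leq0,\ m\geq m_0\}$. By \eqref{eq:differentials}, $A$ is strictly increasing in $h$ at fixed $n$, and it is unbounded. At fixed $A$, the function $\rho$ is strictly decreasing in $n$. At $m=m_0$ we have $\pm\rho\leq0$ for $\pm h\geq0$. The sum $A+\rho$ is the mean of $2\dn^2-1$ over $(0,\ell)$. It lies in $(-1,1)$, and tends to $1$ as $m\to0$ and to $-1$ as $m\to1$. The assertion follows.
\end{proof}

\subsection{The turning at fixed chord}

We now bring in the angle $\vartheta\in[-\pi,\pi]$ and put
\begin{equation}\label{eq:notation3}
c:=\cos\vartheta,\qquad V:=cR-U,\qquad Q:=(1-c^2)R^2=\Delta-2UV-V^2.
\end{equation}
Formula \eqref{eq:data} becomes
\begin{equation}\label{eq:main}
P=A+\rho e^{i\vartheta},\qquad\cos\delta=\Phi:=R-Wc.
\end{equation}
The function
\[
Z:=\frac{1-\Phi}W=c-\frac{W-2n}{R+1}
\]
is analytic also at $h=0$. The last fraction lies in $(-1,1)$ and tends to $1$ as $|h|\to\infty$. Moreover $\Phi>-1$ and
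\begin{equation}\label{eq:Z}
(1+\Phi)Z=2V+wQ.
\end{equation}

At fixed $(m,\ell)$ we have $\partial_\tau\vartheta=-2\sqrt m\cn\tau\cn\ell/D$, and $Z=0$ when $\cn\tau=0$. Therefore a point $(A,\rho,\vartheta)$ comes from an elastica if and only if $Z\geq0$. We call such points \emph{realizable}. Once the sign of $\cn\tau$ is chosen, a realizable point determines the elastica, and does so continuously. If $\delta\neq0$, this sign is fixed by the sign of $\delta$. At realizable points, \eqref{eq:first-integral} and \eqref{eq:eta} give
\begin{equation}\label{eq:energy}
\E:=n+\rho+cA=(1-a)\eta+aV=\frac{\B}{8\ell^2}>0.
\end{equation}

Fix $P$ with $|P|<1$ and $\im P\neq0$. The points over $\Omega_\pm$ that satisfy $A+\rho e^{i\vartheta}=P$ form a curve $\mathcal C_\pm(P)$. It is parametrized by $A$ in the interval
\[
\{\pm A\geq0,\ |A|+|P-A|<1\},
\]
and $\rho=\pm|P-A|$. For $A\neq0$ we denote by a dot the derivative along this curve, normalized by $\dot A=(1-a)A$. It points in the direction of increasing $|A|$. We have $\dot\rho=-c\dot A$ and $\rho\dot\vartheta=\dot A\sin\vartheta$. So \eqref{eq:differentials} yields
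\begin{equation}\label{eq:flow}
\dot n=2\Delta\nu,\qquad\dot h=\mu h,\qquad R\dot c=-2\kappa,
\end{equation}
where
\begin{equation}\label{eq:notation4}
\nu:=\frac{a(V-\eta)}N,\qquad\mu:=1+\eta\nu,\qquad\kappa:=\frac{a(1-a)Q}{2\rho}>0.
\end{equation}
Note that $\E=\eta+N\nu$ and $N\mu=\Delta+\eta\E$. In particular $\mu>0$ at realizable points.

Since $R\dot R=2W(U\mu-\Delta\nu)$, we find
\begin{equation}\label{eq:Phidot}
\dot\Phi=-\frac{2W}RS,\qquad S:=V\mu+\Delta\nu-\kappa.
\end{equation}
The function in Theorem~\ref{thm:criterion} is
\begin{equation}\label{eq:J}
J:=\rho S=\rho\Big(V+\frac{a(V-\eta)(\Delta+V\eta)}{\Delta+\eta^2}\Big)-\frac{a(1-a)Q}2.
\end{equation}
It is expressed in terms of $(m,\ell,\tau)$ by \eqref{eq:hg}, \eqref{eq:angles}, \eqref{eq:notation1}, \eqref{eq:dn}, \eqref{eq:notation2}, and \eqref{eq:notation3}.

By \eqref{eq:angles} we have $\sin\delta=-h\,\partial_\tau\vartheta$. Hence \eqref{eq:main} and \eqref{eq:Phidot} give
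\begin{equation}\label{eq:Jacobian}
\det\frac{\partial(\delta,\operatorname{Re}P,\im P)}{\partial(A,\rho,\tau)}=\frac\rho h\,\frac{\dot\Phi}{\dot A}=-\frac{2\ell}{R(1-a)}\,J.
\end{equation}
By continuity, the two outer expressions agree for all elasticae over $\Omega_\pm$.

\section{The nondegeneracy of folds}\label{sect:fold}

This section is devoted to the following result.

\begin{proposition}\label{prop:fold}
At every realizable point of $\mathcal C_\pm(P)$ with $A\neq0$ and $\dot\Phi=0$, we have $\ddot\Phi>0$.
\end{proposition}

We fix such a point. Then $\kappa=V\mu+\Delta\nu$, and we have to show that $\dot S<0$. Put
\begin{gather*}
x:=\frac\nu\mu,\qquad y:=\frac\kappa\mu>0,\qquad z:=1+(2U+V)x,\qquad M:=1+2Ux-\Delta x^2,\\
T:=\frac{\Delta+V\eta}N,\qquad\lambda:=\frac\mu{1-a}=1+bT>0,\qquad\Theta:=-\frac{\rho T}{1-a}.
\end{gather*}
The following relations are immediate from the definitions:
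\begin{gather}
y=V+\Delta x=Vz+Qx=\frac{aQ}{2\lambda\rho},\qquad z=M+xy,\qquad\Theta=\Big(\frac1\lambda-1\Big)\frac Q{2y},\label{eq:relations}\\
M=(1+Ux)^2-R^2x^2,\qquad\Delta M=R^2-(U-\Delta x)^2.\label{eq:M}
\end{gather}
Also, $M>0$ implies $1+Ux>0$, because $2(1+Ux)=1+M+\Delta x^2$.

\begin{lemma}\label{lem:third}
We have $\dot S=-\Delta\mu^2C$, where
\begin{equation}\label{eq:C}
C:=2\lambda w(1+Ux)M+\frac{3V}Q\Big(z^2+\frac{y^2}\Delta\Big)+2x^2(cR-2\Theta).
\end{equation}
\end{lemma}

\begin{proof}
Let $j:=\eta\nu$, $\alpha:=U\mu-\Delta\nu$, and $\beta:=\Delta(\mu+U\nu)$. From \eqref{eq:flow} and \eqref{eq:eta} we get $\dot R=2w\alpha R$, $\dot\Delta=-4n\Delta\nu$, and
\begin{align*}
\dot a&=a(1-a)-2w\,a\alpha,&
\dot V&=2\Delta\nu-2\kappa+2w(V\alpha-\beta),\\
\dot\eta&=\nu(\Delta-\eta^2)+2w\,b(\beta-\eta\alpha),&
\dot\kappa&=\kappa\Big(1-2a+\frac{6cR\kappa}Q\Big)+2w\frac{\kappa\alpha}{1-a}.
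\end{align*}
We differentiate
\[
S=V+a(V-\eta)+\frac{a\eta(V-\eta)^2}{N}-\kappa
\]
and collect the terms with the factor $2w$. This gives $\dot S=S_0+2wS_1$, where
\begin{align*}
(1-a)S_1&=\alpha\big[(1-a)(V-\eta)\mu-\kappa\big]-(\beta-\eta\alpha)(\mu^2-\Delta\nu^2),\\
S_0&=-\kappa(3+4j)-\frac{6cR\kappa^2}Q+2\Delta\nu+N\nu\mu\\
&\quad+(V-\eta)(j+N\nu^2)+\frac{4\Delta\nu^2j(n-\eta)}a.
\end{align*}
Now insert $\kappa=V\mu+\Delta\nu$, $a(V-\eta)=N\nu$, and $n-\eta=-\rho-a(\eta+U)$. The square bracket becomes $-\eta(\mu^2-\Delta\nu^2)-2\Delta\nu\mu$, and we obtain
\begin{align*}
-(1-a)S_1&=\Delta(\mu^3+3U\nu\mu^2-3\Delta\nu^2\mu-U\Delta\nu^3)=\Delta\mu^3\big[(1+Ux)M-2R^2x^2\big],\\
-S_0&=V(3\mu^2-\Delta\nu^2)+\frac{6cR\kappa^2}Q+4\Delta\nu^2\Big[\eta+j\Big(\eta+U+\frac\rho a\Big)\Big].
\end{align*}
By \eqref{eq:eta} and $a+j=aT$, the last square bracket equals $\lambda W-U-\Theta$. Hence
\[
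-\frac{\dot S}{\mu^2}=2\lambda w\Delta(1+Ux)M+V(3-\Delta x^2)+\frac{6cRy^2}Q-4\Delta x^2(U+\Theta).
\]
It remains to use $cR=U+V$ and the polynomial identity
\[
VQ+2(U+V)y^2=V(\Delta z^2+y^2)+(2U+V)\Delta x^2Q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fold}]
We show that $C>0$ in four cases.

\smallskip
\emph{Case 1: $x\leq0$.}
Here $V\geq y>0$ and $U\leq U-\Delta x<cR$, so $M>0$ by \eqref{eq:M}. Also $Vz=y+Q|x|>Q|x|$. Therefore
\[
C>|x|\big(3z+2|x|cR-4|x|\Theta\big).
\]
If $c<0$, then $z=1+(2|c|R+V)|x|>2|c|R|x|$. So it suffices to prove that
\begin{equation}\label{eq:case1}
4|x|\Theta\leq3z\quad\text{if }c\geq0,\qquad4|x|\Theta\leq2z\quad\text{if }c<0.
\end{equation}
This is clear for $x=0$. It is also clear over $\Omega_+$, where $\Theta<0$.

Consider $\Omega_-$ and $x<0$. Then $V>\eta$ and $\E<\eta$. At fixed $(n,h)$, the quantity $\E=n+\rho+cA$ is a decreasing affine function of $c$. By Lemma~\ref{lem:Lambda},
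\[
\E|_{c=1}=\frac1\ell\int_0^\ell2m\cn^2u\,du\geq\frac{2G}\ell\geq\frac{(1-a)\eta}2,\qquad\E|_{c=-1}=(1-a)\eta-a(R+U)>(1-a)\eta.
\]
Thus $\E\geq\frac12(1-a)\eta$, and $\E\geq\frac34(1-a)\eta$ if $c<0$. Since $\mu=(\Delta+\eta\E)/N>\E/\eta$, we get $\lambda>\frac12$, and $\lambda>\frac34$ if $c<0$. We also get $|a|<1$ and $\eta-\E<\eta/2$. Hence
\[
\Delta|x|=\frac{\Delta(\eta-\E)}{\Delta+\eta\E}<\eta-\E=|a|(V-\eta)<\min\Big\{\frac\eta2,\,V-\eta\Big\}.
\]
It follows that $3\Delta|x|<V$, that is, $y>\frac23V$. Now \eqref{eq:relations} gives
\[
4|x|\Theta=2\Big(\frac1\lambda-1\Big)\frac{Q|x|}y<3\Big(\frac1\lambda-1\Big)z,
\]
and \eqref{eq:case1} follows.

\smallskip
\emph{Case 2: $x>0$, over $\Omega_+$.}
Here $V>\eta>0$ and $\Theta<0$. By \eqref{eq:eta}, $cR>\eta+U>0$. So it suffices to show $M>0$, which for $x>0$ means $(R-U)x<1$. We have $0<a(V-\eta)<R-U-\eta$ and
\[
N-(R-U-\eta)^2=2(\eta+U)(R-U)>0.
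\]
Hence $1/x=\eta+N/(a(V-\eta))>R-U$.

\smallskip
In the remaining two cases we are over $\Omega_-$ and $x>0$, so that $V<\eta$. Then $T<1$. Also $T>0$; this is clear for $V\geq0$, and follows from $N\nu T=\kappa-V$ otherwise. Put
\[
q:=\frac\lambda{1-T}=1+\frac T{(1-a)(1-T)}>1,\qquad\Gamma:=q\Lambda.
\]
From $|b|=\eta\sqrt w/\Lambda$ and $x=|b|(1-T)/(\eta\lambda)$ we obtain
\begin{gather}
x=\frac{\sqrt w}\Gamma,\qquad Rx=\frac{|h|}\Gamma,\qquad\Delta x^2<\frac1{\Gamma^2},\qquad\Delta x<\frac{\sqrt\Delta}\Gamma,\label{eq:x}\\
1-\lambda=\frac{\sqrt w}\Lambda\,\frac{\eta(\Delta+V\eta)}N,\qquad\frac{1-\lambda}x=\lambda(q-1)(1-a)\eta,\qquad\Theta\leq|\rho|\lambda(q-1),\label{eq:lambda}
\end{gather}
where \eqref{eq:Dw} was used in \eqref{eq:x}. Recall that $|\rho|<1$.

By Lemma~\ref{lem:Lambda} and \eqref{eq:values}, $\Lambda>\frac32$. If $U\leq0$, then $|h|<1$ and $\Lambda>\frac94$. In particular $M>0$: we have $M\geq1-\Delta x^2$ if $U\geq0$, and $M\geq1-2Rx$ if $U\leq0$.

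\smallskip
\emph{Case 3: $x>0$ and $V\geq0$, over $\Omega_-$.}
We have
\[
\frac C{2x^2}\geq\lambda\big[\Gamma^2(1+Ux)M-2(q-1)\big]+cR.
\]
If $U\geq0$, then $cR\geq0$ and the bracket is at least $\frac94q^2-2q+1>0$.

Let $U<0$. Then
\[
\Gamma^2(1+Ux)M\geq(\Gamma-|h|)(\Gamma-2|h|)\geq(\Lambda-|h|)(\Lambda-2|h|)+\Lambda(2\Lambda-3)(q-1).
\]
So the bracket exceeds $(\frac94-|h|)(\frac94-2|h|)$. This in turn exceeds $\frac95(1-W)$, as the difference is a quadratic in $|h|$ with negative discriminant. If $c\geq0$ we are done. If $c<0$, then $0\leq V<|U|$, and the Cauchy--Schwarz inequality gives $\eta(\Delta+V\eta)/N\leq\sqrt{\Delta+V^2}\leq R$. By \eqref{eq:lambda}, $\lambda\geq1-|h|/\Lambda>\frac59$. Since $|c|R\leq|U|<1-W$, we again get $C>0$.

\smallskip
\emph{Case 4: $x>0$ and $V<0$, over $\Omega_-$.}
Put $v:=-V$ and $\varphi:=2v/Q$. By \eqref{eq:relations} we have $z>M>0$ and $y=Qx-vz=\Delta x-v>0$. Together with \eqref{eq:Z} and realizability, this gives
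\begin{equation}\label{eq:phi}
v<\Delta x,\qquad y<Qx,\qquad\varphi z<2x,\qquad\varphi\leq w.
\end{equation}

We first restrict $m$. Since $y=Q\sqrt w/(2\lambda|g|)$, the inequality $y<Qx$ implies $2G<\Gamma<2|g|<4(K-2E)$. The function $2(K-2E)-G$ is increasing in $m$, because $-dE/dm=(K-E)/(2m)>K/4$. So \eqref{eq:values} forces $m>0.9$. Consequently
\begin{equation}\label{eq:large-m}
n>0.8,\qquad\sqrt\Delta<0.6,\qquad\Lambda>\frac53+|h|\Big(1-\frac UR\Big),\qquad\Lambda>\frac52\ \text{ if }U\leq0.
\end{equation}
By \eqref{eq:lambda} and $N\geq2\eta\sqrt\Delta$,
\begin{equation}\label{eq:lambda4}
0<1-\lambda<\frac{\sqrt{\Delta w}}{2\Lambda}<0.3.
\end{equation}
Finally, $y<Qx$ and $vy\leq(\Delta x)^2/4$ give
\begin{equation}\label{eq:C4}
C\geq2\lambda w(1+Ux)M-\tfrac32\varphi z^2-x^2\big(\tfrac34\Delta x+2v-2U+4\Theta\big).
\end{equation}

\emph{Case 4a: $U\leq0$.} Let $t:=|U|x$ and $M_1:=2(1-t)M$. Then $M<z<1-2t$. By \eqref{eq:x} and \eqref{eq:lambda4},
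\[
\tfrac43(1-\lambda)+2t\leq\frac1{\Lambda R}\big(\tfrac23\sqrt\Delta+2|U|\big)\leq\frac{\sqrt{40}}{3\Lambda}<1,
\]
and hence $(1-\lambda)M_1\leq\frac32(1-2t)^2$. We decompose
\begin{align*}
\lambda wM_1-\tfrac32\varphi(1-2t)^2
&=w\big[M_1-\tfrac32(1-2t)^2\big]-(1-\lambda)\varphi M_1\\
&\quad+(w-\varphi)\big[\tfrac32(1-2t)^2-(1-\lambda)M_1\big].
\end{align*}
The last term is nonnegative by \eqref{eq:phi}. The first bracket is at least $\frac12-2t^2-2\Delta x^2=\frac12-2R^2x^2$, and $\varphi M_1\leq2\varphi z<4x$. Since $W+|U|=n$, we deduce from \eqref{eq:C4} that
\[
\frac C{x^2}\geq\frac{\Gamma^2}2-2n-3\Delta x-4\Big(\frac{1-\lambda}x+\Theta\Big).
\]
By \eqref{eq:lambda} and \eqref{eq:eta}, the last parenthesis is at most $(q-1)(n+aU)$. This is at most $\frac32(q-1)$, because $|aU|\leq|A|<1/K<\frac12$. Also $3\Delta x<0.72$. Therefore
\[
\frac C{x^2}\geq\frac{25}8q^2-2.72-6(q-1)>0.
\]

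\emph{Case 4b: $U>0$.} Here we use $\frac32\varphi z^2<3xz=3x(1+2Ux-vx)$ in \eqref{eq:C4}. Let
\[
H:=U\sqrt w=\frac{|h|U}R,\qquad X:=\Gamma+H.
\]
Then $\Gamma^2(1+Ux)M\geq X(X+H-0.6)$ and $3/x+4U=(3X+H)/\sqrt w$, so
\[
\frac C{\lambda x^2}\geq2X(X+H-0.6)-\frac{3X+H}{\lambda\sqrt w}-\frac{3\Delta x}{4\lambda}-4(q-1).
\]
Since $W>n>0.8$, we have $R\leq W$, that is, $1/\sqrt w\leq|h|$. By \eqref{eq:large-m} and \eqref{eq:lambda4},
\[
\frac1{\lambda\sqrt w}=\frac1{\sqrt w}+\frac{1-\lambda}{\lambda\sqrt w}<|h|+0.26,\qquad\frac{3\Delta x}{4\lambda}<0.39.
\]
Write $X=|h|+\frac53+u$. By \eqref{eq:large-m}, $u>\Gamma-\Lambda\geq\frac53(q-1)$. Moreover $H^2=W-\Delta w>W-1$, so $H\geq|h|-1$. It follows that
\begin{align*}
\frac C{\lambda x^2}&\geq X(2X-3|h|-1.98)+H(2X-|h|-0.26)-0.39-2.4u\\
&\geq X(2X-3|h|-1.98+H)-0.39-2.4u\\
&\geq\tfrac53(0.35+2u)-0.39-2.4u>0.
\end{align*}
This finishes the last case.
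\end{proof}

We need one more estimate from Case 4. Over $\Omega_-$ we write $P=-re^{i\omega}$ with $0<r<1$ and $0<\omega<\pi$, so that $\sin\vartheta>0$. For fixed $r$ we regard $Z$ as a function of $(\omega,A)$.

\begin{lemma}\label{lem:rotation}
Suppose that $Z=0$ at a point of $\mathcal C_-(P)$ where $A=0$ or $\partial_AZ=0$. Then $\partial_\omega Z<0$ there.
\end{lemma}

\begin{proof}
By \eqref{eq:main}, $\partial_\omega\rho=A\sin\vartheta$ and $\partial_\omega\vartheta=1+cA/\rho$. Using \eqref{eq:differentials} with $dA=0$, we find
\[
\partial_\omega Z=-\Big(1+2bT+\frac{cA}\rho\Big)\sin\vartheta.
\]
This settles the case $A=0$.

Otherwise $\dot\Phi=0$, and $V<0$ by \eqref{eq:Z}, so we are in Case 4. We have $1+2bT=2\lambda-1>0$ and $0<A/\rho=2\lambda Ry/Q<2\lambda Rx$. Hence it suffices to show that, if $cR=U-v<0$, then
\[
2(v-U)x+\Big(\frac1\lambda-1\Big)<1.
\]
For $U\leq0$, the estimates \eqref{eq:x} and \eqref{eq:phi}--\eqref{eq:lambda4} bound the left side by
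\[
\frac{0.8|U|+(0.32+0.25)\sqrt\Delta}R\leq\sqrt{0.8^2+0.57^2}<1.
\]
For $0<U<v$ we have $H=\Gamma Ux<\Gamma\Delta x^2<0.6$ and $|h|>0.89$. So $\Lambda>1.9$ by \eqref{eq:large-m}, and the left side is less than $2\Lambda^{-2}+(2\Lambda-1)^{-1}<1$.
\end{proof}

\section{The number of stable elasticae}\label{sect:count}

Proposition~\ref{prop:fold} applies only at realizable points. We therefore have to know that $\mathcal C_\pm(P)$ does not leave the realizable set and return to it.

\begin{proposition}\label{prop:interval}
Let $|P|<1$ and $\im P\neq0$.
\begin{itemize}
\item[(i)] On $\mathcal C_+(P)$, every zero of $Z$ with $A\neq0$ satisfies $\dot Z<0$.
\item[(ii)] On $\mathcal C_-(P)$, the realizable set is a compact interval, possibly empty.
\end{itemize}
In particular, the realizable part of each curve is connected.
\end{proposition}

\begin{proof}
At a zero as in (i) we have $V<0$ by \eqref{eq:Z}, and hence $\nu<0$. Since $\mu>0$, we get $S<0$. Thus $\dot\Phi>0$ and $\dot Z<0$.

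For (ii), by symmetry we may take $P=-re^{i\omega}$ with $0<\omega<\pi$. We fix $r$ and vary $\omega$.

\emph{Step 1.} Realizable points stay away from $n=1$, uniformly in $\omega$. Indeed, if $n\to1$, then $|A|+|\rho|\to1$. Since $|\rho|\leq r+|A|$, we have $\liminf|A|>0$, and so $|h|=\ell|A|\to\infty$. Then $Z\geq0$ forces $c\to1$ and $|P|\to1$, a contradiction. In particular the realizable set is compact.

\emph{Step 2.} Consider zeros of $Z$ with $\omega\to0$. By Step 1 a subsequence converges. At the limit $|c|<1$, because $Z=0$. Since $\rho\sin\vartheta=\im P\to0$, the limit satisfies
\begin{equation}\label{eq:limit}
\rho=0,\qquad A=-r,\qquad J=-\tfrac12a(1-a)Q>0.
\end{equation}
Thus for small $\omega$ every zero of $Z$ has $S<0$ and $\dot Z<0$, and the realizable set is connected.

\emph{Step 3.} Let $\mathcal O$ be the set of $\omega$ for which the realizable set is disconnected, and suppose that $\mathcal O\neq\emptyset$. By Step 2, $\omega_*:=\inf\mathcal O>0$.

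If $\omega\in\mathcal O$, choose a point with $Z<0$ between two realizable points, and maximize $Z$ on each side of it. Each maximum is either positive or attained at a point to which Lemma~\ref{lem:rotation} applies. So both maxima are positive when $\omega$ is decreased slightly, and the new value still lies in $\mathcal O$. Hence $\omega_*\notin\mathcal O$.

Choose $\omega_i\in\mathcal O$ with $\omega_i\downarrow\omega_*$. Choose $A_i^-<A_i^0<A_i^+\leq0$ such that
\[
Z(\omega_i,A_i^\pm)\geq0>Z(\omega_i,A_i^0)
\]
and $A_i^0$ minimizes $Z(\omega_i,\cdot)$ on $[A_i^-,A_i^+]$. We may assume that the three sequences converge, and we let $A^0$ be the limit of $A_i^0$. At $(\omega_*,A^0)$ we have $\partial_AZ=0$ and $\partial_A^2Z\geq0$. Also $Z=0$ there, since $\omega_*\notin\mathcal O$. If $A^0\neq0$, this contradicts Proposition~\ref{prop:fold}.

So $A^0=0$. By Lemma~\ref{lem:rotation}, near $(\omega_*,0)$ the set $\{Z\geq0\}$ has the form $\{\omega\leq\hat\omega(A)\}$, where $\hat\omega$ is analytic and $\hat\omega(0)=\omega_*$. For large $i$,
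\[
\hat\omega(A_i^+)\geq\omega_i>\max\{\hat\omega(A_i^0),\hat\omega(0)\}.
\]
This is impossible, because an analytic function is monotone on $[-\varepsilon,0]$ for small $\varepsilon>0$.
\end{proof}

By Propositions~\ref{prop:fold} and \ref{prop:interval}, we have the following property.
\begin{equation}\label{eq:unimodal}\tag{U}
\parbox{0.85\textwidth}{The realizable points of $\mathcal C_\pm(P)$ with $A\neq0$ form an interval. On it, $\dot\Phi$ has at most one zero, where it changes sign from negative to positive as $|A|$ increases.}
\end{equation}
By \eqref{eq:Phidot}, the inequality $J>0$ means $\dot\Phi<0$ on $\mathcal C_+(P)$, and $\dot\Phi>0$ on $\mathcal C_-(P)$.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
First let $\ell_-<\ell<\ell_+$. Then $A\rho>0$, and the data are generic by Lemma~\ref{lem:addition}.

\emph{Step 1: $J>0$ implies strict stability.} By \eqref{eq:Jacobian} it suffices to deform the elastica, keeping $J>0$, into a strictly stable one.

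Over $\Omega_+$, after a small perturbation we may assume that $Z\neq0$ at the endpoint $A=0$ of $\mathcal C_+(P)$. We move along the curve to this endpoint. By Proposition~\ref{prop:interval} (i) and \eqref{eq:unimodal}, we have $Z>0$ and $J>0$ on the way. At the endpoint $J=\rho V=\rho Z>0$ and $\ell=2K=\ell_-$. This elastica is a nondegenerate limit of short ones, so it is strictly stable.

Over $\Omega_-$, we may assume $P=-re^{i\omega}$ with $0<\omega<\pi$. We increase $|A|$ up to the outer endpoint of the realizable interval. By \eqref{eq:unimodal}, $J$ stays positive. Then we decrease $\omega$.

The maximum of $Z(\omega,\cdot)$ remains positive. Otherwise, at the first $\omega$ where it vanishes, Lemma~\ref{lem:rotation} would make it negative for slightly larger $\omega$. So the realizable interval never collapses to a point. Its outer endpoint is then a simple zero of $Z$, since by Proposition~\ref{prop:fold} a multiple zero would be an isolated realizable point. Thus this endpoint depends continuously on $\omega$ and has $J>0$.

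As $\omega\to0$, a subsequence converges to a point satisfying \eqref{eq:limit}. There $\ell=\ell_1=\ell_-$, so the limit is again a nondegenerate limit of short elasticae. It is strictly stable, and so are all elasticae near it.

\emph{Step 2: $J<0$ implies instability.} The elasticae over $\Omega_+$ form a connected set with coordinates $(A,\rho,\tau)$, and the same holds for $\Omega_-$. Each set contains strictly stable elasticae with $J>0$, namely those with $\ell=\ell_-$, $m\neq m_0$, and $\sn\tau\cn\tau\neq0$ (see the values of $J$ in Step 4). By \eqref{eq:Jacobian} and Lemma~\ref{lem:general} (i), an elastica with $J<0$ is nondegenerate and not strictly stable. Hence it is unstable.

\emph{Step 3: $J=0$ implies instability.} By Proposition~\ref{prop:fold}, $\cos\delta$ has a strict local minimum along $\mathcal C_\pm(P)$. So the elastica is isolated in its fiber, and no nearby elastica has the same $P$ and slightly larger $|\delta|$. By Lemma~\ref{lem:general} (ii) it is unstable.

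\emph{Step 4: $\ell=\ell_\pm$.} If $A=0$, then $J=2m\rho\cn^2\tau$. If $\rho=0$, then $J=-\frac12a(1-a)Q$. Under the hypotheses of the theorem both values are nonzero. The assertion follows from Steps 1 and 2, since the Morse index is locally constant.
\end{proof}

To pass from generic data to all data we use the next lemma.

\begin{lemma}\label{lem:isolated}
Every stable elastica with $(\delta,P)\neq(0,0)$ is isolated in its fiber of $\D$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:Sachkov} we may assume that the elastica lies over $\Omega_\pm$. If it is not isolated, then the fiber, being an analytic set, contains a nonconstant analytic arc starting at it. The point $(A,\rho,\vartheta)$ is not constant along this arc, since it leaves at most two choices for $\tau$.

If $\im P\neq0$, then analyticity makes $\Phi$ constant on $\mathcal C_\pm(P)$. This contradicts Proposition~\ref{prop:fold}.

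If $\im P=0$, then $\rho\equiv0$ or $\vartheta\equiv0$ along the arc. In both cases $P=A+\rho$. Moreover $P\neq0$, since otherwise $A=\rho=0$ at the starting point and $\delta=0$.

In the first case $(n,h)$ is constant and $h\neq0$. So \eqref{eq:main} makes $\vartheta$ constant, a contradiction. In the second case, analyticity makes $R-W$ constant on the whole segment $A+\rho=P$ in the triangle of Lemma~\ref{lem:triangle}. This is impossible, as $R-W=2\dn^2\ell-1$ equals $1$ only for $A=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
(i) We may assume $\delta\geq\pi$. By Lemma~\ref{lem:addition} no elastica with these data is wavelike, so $k>0$. Let $k_1,k_2$ be the curvatures of two of them, as functions of $\theta$. Then $k_1^2-k_2^2$ is a linear combination of $1$, $\cos\theta$, and $\sin\theta$. The constraints say that $1/k_1-1/k_2$ is orthogonal to these three functions on $(-\delta,\delta)$. Hence
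\[
\int_{-\delta}^\delta(k_1^2-k_2^2)\Big(\frac1{k_1}-\frac1{k_2}\Big)d\theta=0,
\]
and so $k_1=k_2$. The unique elastica is the minimizer in its class.

(ii) Let the data be generic. By Propositions~\ref{prop:Sachkov} and \ref{prop:short} there is exactly one short elastica, and any other stable elastica lies over $\mathcal C_+(P)$ or $\mathcal C_-(P)$. By Lemma~\ref{lem:addition}, such an elastica has $A\neq0$ and $\sn\tau\cn\tau\neq0$. So Theorem~\ref{thm:criterion} gives $J>0$.

By \eqref{eq:unimodal}, on each of the two curves the realizable points with $A\neq0$ and $J>0$ form an interval on which $\Phi$ is strictly monotone. Hence $\Phi=\cos\delta$ has at most one solution there, and this solution determines the elastica. Altogether there are at most three stable elasticae.

Now suppose that some data with $|\delta|<\pi$ and $(\delta,P)\neq(0,0)$ admit four stable elasticae. By Lemmas~\ref{lem:isolated} and \ref{lem:general} (ii), so do all nearby generic data, a contradiction.

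(iii) Let $P\neq0$ be purely imaginary and small. At the endpoint $A=0$ of either curve $\mathcal C_\pm(P)$ we have $c=0$, and $m$ is close to $m_0$. Hence $Z=n>0$ there. So $\Phi=1-WZ$ starts at $1$ and initially decreases on both curves. On $\mathcal C_-(P)$ it returns to $1$, by Proposition~\ref{prop:interval} (ii).

By \eqref{eq:unimodal}, for small $\delta>0$ the equation $\Phi=\cos\delta$ has a solution on $\mathcal C_+(P)$ with $\dot\Phi<0$, and a solution on $\mathcal C_-(P)$ with $\dot\Phi>0$. Both have $J>0$, so both are strictly stable. Together with the short elastica we obtain three strictly stable elasticae. They persist for all nearby data, and by (ii) there are no other stable ones.
\end{proof}

\end{document}
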